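\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\Teich}{\mathrm{Teich}(S)}
\newcommand{\Mod}{\mathrm{Mod}(S)}
\newcommand{\CC}{\mathcal C}
\newcommand{\ML}{\mathcal{ML}(S)}
\newcommand{\PML}{\mathcal{PML}(S)}
\newcommand{\EL}{\mathcal{EL}(S)}
\newcommand{\g}{\mathbf g}
\newcommand{\h}{\mathbf h}
\newcommand{\ep}{\epsilon}

\title{\bf Cobounded Weil-Petersson geodesics:\\
a short proof of the bounded geometry theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brock, Masur and Minsky that a
Weil-Petersson segment, ray or line is cobounded exactly when its ending
data have bounded combinatorics. Both implications come from the convexity
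of length functions and one estimate for nearest-point projection. The only
analysis needed in the thin part is an application of Gronwall's inequality.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{BMM1}, Brock, Masur and Minsky attached an {\em ending lamination}
to each Weil-Petersson geodesic ray in the Teichm\"uller space $\Teich$.
Every Weil-Petersson geodesic thus has {\em ending data} $\nu^\pm$: a
lamination at an open end, and a short marking at an endpoint. The data have
{\em $K$-bounded combinatorics} if $d_W(\nu^-,\nu^+)\le K$ for all proper
essential subsurfaces $W$; the conventions are recalled in
Section~\ref{prelim}. The main theorem of the sequel \cite{BMM2} says that
this condition detects the geodesics that avoid the thin part. Our purpose is
to give a simpler proof of both of its halves.

\begin{theorem}\label{A}{\sc (Combinatorics Control Geometry)}
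For all $K,\ep_0>0$ there is $\ep>0$ with the following property. A
Weil-Petersson segment, ray or line is $\ep$-thick whenever its ending data
have $K$-bounded combinatorics and its endpoints, if it has any, are
$\ep_0$-thick.
\end{theorem}

\begin{theorem}\label{B}{\sc (Geometry Controls Combinatorics)}
The ending data of an $\ep$-thick Weil-Petersson segment, ray or line have
$K$-bounded combinatorics, with $K=K(\ep)$.
\end{theorem}

These are Theorems 4.1 and 3.1 of \cite{BMM2}, which contain Theorems 1.1 and
1.2 of that paper. Its Theorem 1.3 comes out of the same argument.

\begin{theorem}\label{C}{\sc (Fellow Traveling)}
There is $D=D(\ep)$ such that, for every bi-infinite $\ep$-thick
Weil-Petersson geodesic $\g$, exactly one Teichm\"uller line is within
Hausdorff distance $D$ of $\g$ in the Teichm\"uller metric.
\end{theorem}

\head{Earlier proofs.}
The obstacle to Theorem~\ref{A} is that a bounded Weil-Petersson neighborhood
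of a thick path can contain arbitrarily thin surfaces. The proof in
\cite{BMM2} first shows that certain hierarchy paths are stable in the pants
graph. It then uses Wolpert's theorem on limits of geodesics \cite{Wol2} to
turn a short curve into a large twist, and follows the twist out to the
endpoints. Theorem~\ref{B} and the infinite cases of Theorem~\ref{A} rest on
the theory of recurrent rays in \cite{BMM1}.

Hamenst\"adt \cite{Ham2} gave a second proof, by comparison with
Teichm\"uller geodesics, and it is the one closest to ours. She shows that a
Weil-Petersson segment with ends on a thick Teichm\"uller geodesic is thick
for a definite proportion of its length. For this she uses a quantitative
form of Wolpert's twisting result and combinatorial tools from \cite{MM2}.
Her converse uses \cite{BMM1} and a compactness argument of Mosher.

\head{The present argument.}
Given a thick path making linear progress in the curve complex, we inscribe
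in it a broken Weil-Petersson geodesic with vertices spaced $L$ apart. Let
$\g$ be the geodesic joining its ends. As $\g$ passes $n$ sides, it must be
thick for a time proportional to $nL$. By negative curvature, the time for
which it is both thick and away from these sides is at most proportional to
$n$. For large $L$, then, $\g$ returns to the broken geodesic, at thick
points, after boundedly many sides. Convexity of length functions keeps it
thick between returns.

We never estimate twisting in the thin part. We also do without the pants
graph, stability of hierarchy paths, geodesic limits in the completion, and
all the theorems of \cite{BMM1}. Rafi's theorem on Teichm\"uller geodesics,
which does not involve the Weil-Petersson metric, supplies the comparison
path, as hierarchies do in \cite{BMM2}.

\head{Sources.}
The comparison with Teichm\"uller geodesics, and the principle that progress
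in the curve complex forces time in the thick part, are taken from
\cite{Ham2}. Our proof of that principle uses a cancellation in Wolpert's
formula for the connection that has been exploited before, see
\cite{Wol4,BMW}. Lemma~\ref{proj} is a form of the Gauss-Bonnet argument of
\cite{BMM1}; related contraction statements appear in \cite{BF,Ham1,Mo}.
Projecting thin regions to a thick geodesic, as in Section~\ref{bgbc}, is an
idea from the Teichm\"uller setting \cite{Min,MM1}. Playing contraction
against the convexity of the length of an ending measure, as in
\S\ref{infinite}, goes back to \cite{BMM1}.

\head{Plan of the paper.}
Section~\ref{prelim} states the results we quote. Section~\ref{bgbc} proves
the projection estimate and Theorem~\ref{B}. Section~\ref{bcbg} proves
Theorem~\ref{A}, first for segments and then for rays and lines, and ends
with Theorem~\ref{C}.

\section{Preliminaries}\label{prelim}

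Fix an orientable surface $S$ of finite type whose pants decompositions have
$\xi\ge1$ curves. All constants may depend on $S$. A {\em curve} is an
isotopy class of essential non-peripheral simple closed curves.

\head{The two metrics.}
Write $d$ for the Weil-Petersson distance and $d_T$ for the Teichm\"uller
distance, which is proper. By the Cauchy-Schwarz inequality $d$ is at most a
constant multiple of $d_T$, and we scale $d$ so that $d\le d_T$. Unless we
say otherwise, geodesics are Weil-Petersson geodesics of unit speed.

The Weil-Petersson metric is K\"ahler and negatively curved, any two points
are joined by a unique geodesic $[X,Y]$, and $(\Teich,d)$ is CAT(0); see
\cite{Wol1,Wol2}. So if a geodesic $\g$ is defined on a closed interval,
bounded or not, then $d(\cdot,\g)$ is convex and the nearest-point projection
to $\g$ is well defined and $1$-Lipschitz \cite[II.2]{BH}.

\head{Length functions and the thick part.}
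The hyperbolic length $\ell_\mu(X)$ is continuous on $\ML\times\Teich$, and
\begin{equation}\label{distort}
\ell_\mu(Y)\le e^{2d_T(X,Y)}\ell_\mu(X).
\end{equation}
Each $\ell_\mu$ is convex along geodesics \cite{Wol1}. The total length of a
finite filling family of curves is a proper function on $\Teich$ \cite{Ker}.

A point is {\em $\ep$-thick} if all curves have length at least $\ep$ there,
and a path is $\ep$-thick if all its points are. By Mumford's theorem $\Mod$
acts cocompactly on the set of $\ep$-thick points. On this set, therefore,
the two metrics are infinitesimally bilipschitz, and
\begin{equation}\label{int}
i(\mu,\mu')\le C_\ep\,\ell_\mu\,\ell_{\mu'}\qquad(\mu,\mu'\in\ML).
\end{equation}
Likewise there are $\delta_\ep,\kappa_\ep>0$ such that the closed $d$-ball of
radius $\delta_\ep$ about an $\ep$-thick point lies in the $d_T$-ball of
radius $1$ about that point, and has sectional curvatures at most
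$-\kappa_\ep$. Such a ball is compact and $e^{-2}\ep$-thick.

\begin{lemma}\label{hull}
If $X$ is $\ep$-thick and $d_T(X,Y)\le R$, then the $d_T$-diameter of $[X,Y]$
is bounded in terms of $\ep$ and $R$.
\end{lemma}

\begin{proof}
After applying a mapping class, $X$ and $Y$ lie in a compact set depending
only on $\ep$ and $R$. That set lies in a sublevel set of the total length of
a fixed filling family, and the sublevel set is compact and convex.
\end{proof}

Let $L_S\ge1$ be the Bers constant \cite{Bus}. A {\em Bers curve} of $X$ is a
member of a pants decomposition whose curves have length at most $L_S$.
Adding shortest transversals to such a decomposition gives a {\em Bers
marking}. On the $\ep$-thick part, Bers markings have bounded length.

We need one local estimate, due to Wolpert \cite[\S1.2]{Wol3}. For a curve
$\alpha$, put $r=\ell_\alpha^{1/2}$ and $\Lambda=\operatorname{grad}r$, and
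let $J$ be the complex structure. Uniformly on $\{\ell_\alpha\le4L_S\}$, for
some $M\ge1$,
\begin{equation}\label{wolpert}
|\Lambda|\le M,\qquad
\nabla_U\Lambda=\frac3r\,\langle J\Lambda,U\rangle\,J\Lambda+O(r^3|U|).
\end{equation}

\head{The curve complex.}
The curve graph $(\CC(S),d_\CC)$, which is the Farey graph when $\xi=1$, is
Gromov hyperbolic \cite{MM1}. Its boundary is the space $\EL$ of minimal
filling laminations. If a sequence of curves converges to $\lambda\in\EL$,
then all its accumulation points in $\PML$ have support $\lambda$ \cite{Kla}.

Choose a Bers curve $\alpha_X$ for each $X$, and set
$d_S(X,Y)=d_\CC(\alpha_X,\alpha_Y)$. By the collar lemma, the curves of length
at most $4L_S$ on any one surface form a set of diameter at most a constant
$P$. By \eqref{wolpert}, $\alpha_X$ has length at most $4L_S$ within distance
$1/M$ of $X$. Hence, with $A_0=PM$,
\begin{equation}\label{lip}
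d_S(X,Y)\le A_0\,d(X,Y)+A_0.
\end{equation}

The letter $W$ denotes a proper essential connected subsurface, possibly an
annulus but not a pair of pants. We write $d_W(\cdot,\cdot)$ for the diameter
of the union of two subsurface projections to $\CC(W)$. For curves and
markings it is bounded in terms of intersection number, uniformly in $W$. The
{\em bounded geodesic image theorem} \cite[Theorem 3.1]{MM2} states that a
geodesic in $\CC(S)$, all of whose vertices meet $W$ essentially, has
projection of uniformly bounded diameter in $\CC(W)$.

\head{Ending data.}
Each end of a segment, ray or line is either an endpoint in $\Teich$ or
{\em open}, meaning that the geodesic leaves every compact set, in finite or
infinite time. At an endpoint, $\nu^\pm$ is a Bers marking. At an open end,
take a subray going out that end. An {\em ending measure} is a measured
lamination whose projective class is a limit of distinct Bers curves of
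points of the subray. Then $\nu^\pm$ is the union of the supports of the
ending measures and of the {\em pinching curves}, those whose length tends
to $0$.

We read the condition of $K$-bounded combinatorics as it is used in
\cite[\S4.4]{BMM2}. A closed leaf, or a component filling a proper
subsurface, counts as an infinite coefficient. So any lamination among
$\nu^\pm$ lies in $\EL$. When both are laminations, they are understood to be
distinct points of $\EL$; in \cite{BMM2} they are the two ends of a
bi-infinite hierarchy.

\head{Steady paths and Teichm\"uller geodesics.}
Let $A\ge1$. A path $c$ in $\Teich$, defined on a closed interval, is
{\em $A$-steady} if it is $1/A$-thick and, for all $s$ and $t$,
\[
d_T(c(s),c(t))\le A|s-t|,\qquad d_S(c(s),c(t))\ge|s-t|/A-A.
\]
We quote three facts about Teichm\"uller geodesics.
\begin{itemize}
\item[(T1)] A pair $\mu^-,\mu^+\in\ML$ that binds $S$ determines a
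Teichm\"uller line $\h$, depending continuously on the pair. Every line
arises in this way, and its image depends only on the projective classes
\cite{GM}. As $s\to\pm\infty$, the extremal length of $\mu^\pm$ at $\h(s)$
tends to $0$, and hence so does $\ell_{\mu^\pm}(\h(s))$.
\item[(T2)] An $\ep$-thick Teichm\"uller geodesic is $A(\ep)$-steady
\cite[Lemma 4.4]{RS}. The two laminations of a thick line are uniquely
ergodic \cite{Mas}.
\item[(T3)] Given $K$ and $\ep_0$, there is $\ep>0$ such that the following
are $\ep$-thick: a Teichm\"uller segment with $\ep_0$-thick endpoints whose
Bers markings have $K$-bounded combinatorics, and a Teichm\"uller line for
which the supports of $\mu^\pm$ have $K$-bounded combinatorics. This is due
to Rafi \cite{Raf}; for the two formulations see \cite[Theorem 4.2]{RS} and
\cite[\S4.2]{LS}.
\end{itemize}

\section{From bounded geometry to bounded combinatorics}\label{bgbc}

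We begin with the estimate that underlies both directions of the theorem.
Neither geodesic in it is assumed to be thick.

\begin{lemma}\label{proj}{\sc (Projection)}
For $\ep,\delta>0$ there is $T=T(\ep,\delta)$ with the following property.
Let $\Pi$ be the projection to a geodesic $\g$ defined on a closed interval,
and let $\sigma$ be a geodesic segment. Then the $\ep$-thick points
$x\in\Pi(\sigma)$ with $d(x,\sigma)>\delta$ form a set of length at most $T$.
\end{lemma}

\begin{proof}
We may assume $\delta\le\delta_\ep$. Write $\Pi(\sigma(s))=\g(p(s))$ and
$f(s)=d(\sigma(s),\g)$. As $f$ is convex and $1$-Lipschitz, the angle
$\theta=\arcsin f'$ is nondecreasing, with values in $[-\pi/2,\pi/2]$.

Consider the open set of $s$ for which $f(s)>\delta$ and $\g(p(s))$ is not an
endpoint of $\g$. There $p$ and $f$ are smooth, by the implicit function
theorem. Let $F(s,u)$, $0\le u\le f(s)$, be the unit speed perpendicular from
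$\g(p(s))$ to $\sigma(s)$. Let $Z=\partial_sF$ be the associated Jacobi
field, and use dots for derivatives in $u$. At $u=0$ we have $Z=p'\g'$. Also
$\dot Z$ is orthogonal there to both $\dot F$ and $\g'$, because $\dot F$ is
a unit normal to the geodesic $\g$. So $Z$ is everywhere orthogonal to
$\dot F$, and $\langle Z,\dot Z\rangle=0$ at $u=0$. At $u=f(s)$ we have
$\sigma'=Z+f'\dot F$. Taking norms, and differentiating
$f'=\langle\sigma',\dot F\rangle$, we find that at this point
\[
|Z|^2=1-f'^2,\qquad f''=\langle Z,\dot Z\rangle.
\]

Suppose that $\g(p(s))$ is $\ep$-thick and $p'(s)\ne0$, and put $z=|Z|$. Then
$z(0)=|p'|$ and $\dot z(0)=0$. The Jacobi equation gives $\ddot z\ge0$
everywhere and $\ddot z\ge\kappa_\ep z$ on $[0,\delta]$. Therefore
\[
\theta'=\frac{f''}{\sqrt{1-f'^2}}=\dot z(f(s))\ge\kappa_\ep\,\delta\,|p'|.
\]
The inequality $\theta'\ge\kappa_\ep\delta|p'|$ also holds when $p'=0$. Apart
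from endpoints of $\g$, each point $x$ in the statement is $\g(p(s))$ for
some $s$ of the kind considered. Integrating over these $s$ proves the lemma
with $T=\pi/(\kappa_\ep\delta)$.
\end{proof}

The next lemma is a standard use of the bounded geodesic image theorem. If
$c$ is $A$-steady, then by \eqref{lip} the curves $\alpha_t=\alpha_{c(t)}$
form a quasi-geodesic in $\CC(S)$, with constants depending only on $A$. By
the {\em ends} of $c$ we mean a Bers marking at each endpoint and the limit
of $\alpha_t$ in $\EL$ at each infinite end. Two such limits are distinct.

\begin{lemma}\label{steady}
The ends of an $A$-steady path $c$ have $K(A)$-bounded combinatorics.
\end{lemma}

\begin{proof}
All bounds below depend only on $A$. Let $\nu_t$ be any Bers marking of
$c(t)$. When $|s-t|$ is bounded, $\nu_s$, $\nu_t$ and $\alpha_t$ have bounded
length on $c(t)$. They then have bounded intersection numbers, and so are at
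bounded $d_W$-distance for all $W$.

By hyperbolicity there is $H$ such that any geodesic from $\alpha_s$ to
$\alpha_t$ lies within $H$ of $\{\alpha_u:s\le u\le t\}$. Fix $W$ and an
essential boundary curve $\gamma$ of $W$. The times $t$ with
$d_\CC(\alpha_t,\gamma)\le H+2$ lie in an interval of bounded length. If $s$
and $t$ lie on the same side of this interval, or if there are no such times,
then every vertex of a geodesic from $\alpha_s$ to $\alpha_t$ crosses
$\gamma$. In that case $d_W(\alpha_s,\alpha_t)$ is bounded. Together with the
first paragraph, this bounds $d_W(\nu_s,\nu_t)$ for all $s$ and $t$.

Finally, if $\alpha_t\to\lambda\in\EL$, then every Hausdorff limit of these
curves contains $\lambda$. For fixed $W$, an arc of $\lambda$ crossing $W$ is
thus approximated by arcs of $\alpha_t$. So $d_W(\alpha_t,\lambda)$ is
eventually at most a universal constant, and the bound passes to the ends.
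\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\g$ be $\ep$-thick. It is uniformly Lipschitz for $d_T$, so its open
ends have infinite length and the projection $\Pi$ to $\g$ is defined. For
each curve $\alpha$, the set
\[
V_\alpha=\{X:\ell_\alpha(X)\le e^{-3}\ep\}
\]
is convex, and its points are farther than $\delta_\ep$ from $\g$. By
Lemma~\ref{proj}, $\Pi(V_\alpha)$ has diameter at most
$T=T(\ep,\delta_\ep)$.

The group $\Mod$ acts cocompactly on the $\ep$-thick part, and has finitely
many orbits of edges in $\CC(S)$. So there is $C=C(\ep)$ with
$d(X,V_{\alpha_X})\le C$ for $\ep$-thick $X$, and $d(V_\alpha,V_\beta)\le C$
for adjacent $\alpha,\beta$. Let $n=d_S(\g(s),\g(t))$, and project to $\g$
the sets $V_\alpha$ along a path of length $n$ from $\alpha_{\g(s)}$ to
$\alpha_{\g(t)}$. This gives
\[
|s-t|\le(n+1)T+(n+2)C.
\]
Thus $\g$ is $A(\ep)$-steady, and Lemma~\ref{steady} applies.

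It remains to see that the ends of $\g$ are its ending data. There are no
pinching curves. Distinct Bers curves on a subray occur at times tending to
infinity, and each is within $P$ of the corresponding $\alpha_{\g(t)}$. They
therefore converge to the end $\lambda\in\EL$ of the subray, and every ending
measure has support $\lambda$.
\end{proof}

\section{From bounded combinatorics to bounded geometry}\label{bcbg}

We treat segments in \S\ref{finite}, using an inequality proved in
\S\ref{progressproof}. Rays and lines follow in \S\ref{infinite}.

\subsection{Segments}\label{finite}

Write $|\sigma|_\ep$ for the length of the set of $\ep$-thick points of a
geodesic segment $\sigma$. The inequality says that a geodesic deep in the
thin part moves slowly in the curve complex.

\begin{lemma}\label{progress}{\sc (Progress)}
For every $\eta>0$ there are $\ep,B>0$ such that, for all $X,Y\in\Teich$,
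\[
d_S(X,Y)\le\eta\,d(X,Y)+B\,\big|[X,Y]\big|_\ep+B.
\]
\end{lemma}

Granting this for the moment, we prove the central statement of the paper.

\begin{theorem}\label{travel}
For every $A$ there is $D$ with the following property. If
$c\colon[a,b]\to\Teich$ is $A$-steady, $d_T(X,c(a))\le A$ and
$d_T(Y,c(b))\le A$, then $\g=[X,Y]$ is within $d_T$-Hausdorff distance $D$
of $c$. In particular $\g$ is $e^{-2D}/A$-thick.
\end{theorem}

\begin{proof}
Take $\ep$ and $B$ from Lemma~\ref{progress} with $\eta=1/(2A^2)$, and then
set
\[
\delta=\delta_\ep,\qquad T=T(\ep,\delta),\qquad L=4ABT.
\]
These constants, and all bounds below, depend only on $A$.

Divide $[a,b]$ at times $a=s_0<\dots<s_m=b$ into intervals of length $L$, the
last possibly shorter. Consider the broken geodesic with {\em vertices}
$x_i=c(s_i)$ and {\em sides} $[x_i,x_{i+1}]$. Call a point of $\g$ a
{\em return} if it is $X$ or $Y$, or if it is $\ep$-thick and at $d$-distance
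at most $\delta$ from some side. The returns form a closed set. The sides
have bounded $d_T$-diameter by Lemma~\ref{hull}. So, by the choice of
$\delta$, there is $R=R(A)$ such that each return is within $d_T$-distance
$R$ of a vertex.

Let $p$ and $q$ be returns with no return between them. Choose vertices $x_i$
and $x_j$ within $d_T$-distance $R$ of $p$ and $q$ respectively, and put
$\Delta=|s_i-s_j|$. At most $\Delta/L+1$ sides connect $x_i$ to $x_j$. Their
union projects to a connected subset of $\g$ that comes within $R$ of both
$p$ and $q$. This projection therefore covers all of $[p,q]$ except for
length at most $2R$. Every $\ep$-thick point strictly between $p$ and $q$ is
farther than $\delta$ from all the sides. Applying Lemma~\ref{proj} to each
side, we get
\[
\big|[p,q]\big|_\ep\le T(\Delta/L+1)+2R.
\]
Steadiness and \eqref{lip} give
\[
d(p,q)\le A\Delta+2R,\qquad d_S(p,q)\ge\Delta/A-A-2A_0(R+1).
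\]
Substituting these three inequalities in Lemma~\ref{progress} yields
\[
\frac\Delta A\ \le\ \eta A\Delta+\frac{BT}{L}\,\Delta+C(A)
\ =\ \frac{3\Delta}{4A}+C(A).
\]
So $\Delta$ is bounded, and hence so is $d_T(p,q)$. The point $p$ is
$e^{-2R}/A$-thick, so Lemma~\ref{hull} bounds the $d_T$-diameter of $[p,q]$.
Thus all of $\g$ lies within a bounded $d_T$-distance $D'$ of $c$.

Conversely, fix $s\in[a,b]$. The closed $D'$-neighborhoods of $c([a,s])$ and
$c([s,b])$ cover the connected set $\g$, and both meet it if we take
$D'\ge A$. Some point of $\g$ is therefore within $D'$ of points $c(s')$ and
$c(s'')$ with $s'\le s\le s''$. Steadiness and \eqref{lip} bound $s''-s'$, and
so bound the $d_T$-distance from $c(s)$ to $\g$. The last assertion follows
from \eqref{distort}.
\end{proof}

Theorem~\ref{A} for segments follows at once: by (T3) and (T2), the
Teichm\"uller segment with the same endpoints is $A(K,\ep_0)$-steady.

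\subsection{Proof of Lemma \ref{progress}}\label{progressproof}

The point is that a very thin geodesic keeps one curve short for a long time.

\begin{lemma}\label{short}
For every $L>0$ there is $\ep>0$ with the following property. If a geodesic
$\g\colon[0,L]\to\Teich$ has no $\ep$-thick point, then some curve has length
less than $1$ along all of $\g$.
\end{lemma}

\begin{proof}
Let $\ep\le1/4$ and $\tau=\min\{L,1/(2M)\}$. By the gradient bound in
\eqref{wolpert}, a curve shorter than $\ep$ somewhere on $[0,\tau]$ is
shorter than $1$ on all of $[0,\tau]$. By the collar lemma there are at most
$\xi$ such curves. The times at which a given curve is shorter than $\ep$
form an interval, by convexity, and these intervals cover $[0,\tau]$. So for
some curve $\alpha$, the function $\ell(t)=\ell_\alpha(\g(t))$ is at most
$\ep$ on a closed interval of length $2w$, where $w=\tau/(2\xi)$. Taking a
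second difference, we find a time $t_0$ with
\begin{equation}\label{start}
\ell(t_0)\le\ep,\qquad\ell''(t_0)\le2\ep/w^2.
\end{equation}

With $r$ and $\Lambda$ as in \eqref{wolpert}, put
\[
u=\langle\g',\Lambda\rangle=r',\qquad v=\langle\g',J\Lambda\rangle,\qquad
E=r^2+u^2+v^2.
\]
Since $\g'$ and $J$ are parallel, \eqref{wolpert} shows that wherever
$r\le1$,
\[
u'=\frac{3v^2}{r}+O(r^3),\qquad v'=-\frac{3uv}{r}+O(r^3).
\]
Thus $\ell''=(2ru)'=2u^2+6v^2+O(r^4)$, and \eqref{start} gives
$E(t_0)\le C_1\ep$ with $C_1=C_1(L)$. In the derivative of $E$ the singular
terms cancel:
\[
|E'|=\big|2ru+O\big(r^3(|u|+|v|)\big)\big|\le C_2E,
\]
where $C_2$ depends only on $S$. Choose $\ep$ so that $C_1\ep\,e^{C_2L}<1$.
By Gronwall's inequality, $r^2\le E<1$ on the component of $\{t:r\le1\}$
containing $t_0$. This component is then open as well as closed, so it is all
of $[0,L]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{progress}]
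Let $\ep'$ be given by Lemma~\ref{short} for $L=2P/\eta$, and put
$\ep=e^{-2}\ep'$. Cut $[X,Y]$ into pieces of length $L$ and one shorter
remainder. The endpoints of a piece with no $\ep'$-thick point share a curve
of length less than $1$, so their $d_S$-distance is at most $2P=\eta L$. Any
other piece contains an $\ep$-thick interval of length
$\rho=\min\{L/2,\delta_{\ep'}\}$, so there are at most $|[X,Y]|_\ep/\rho$ such
pieces. By \eqref{lip}, each of these, and also the remainder, contributes at
most $A_0(L+1)$ to $d_S(X,Y)$. Summing proves the lemma.
\end{proof}

\subsection{Rays and lines}\label{infinite}

Let $\g$ be a ray or line as in Theorem~\ref{A}, oriented so that its forward
end is open. If it is a ray, let $X$ be its initial point. At each open end
$\nu^\pm$ lies in $\EL$, so we may choose an ending measure $\mu^\pm$ with
support $\nu^\pm$. We construct a uniformly thick geodesic $\g_\infty$, and
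then show that it contains $\g$.

\head{A comparison path.}
If $\g$ is a line, let $\h$ be the Teichm\"uller line determined by
$\mu^\pm$. By (T3) and (T2) it is $A(K)$-steady.

If $\g$ is a ray, we supply a backward lamination. After applying a mapping
class, $X$ lies in a compact set depending only on $\ep_0$. Fix a
pseudo-Anosov map with invariant measured laminations $\mu_1,\mu_2$, and
disjoint open neighborhoods $U_1,U_2$ of their classes in $\PML$. The halves
of its Teichm\"uller axis are steady and end at the supports $|\mu_i|$. So
Lemma~\ref{steady} bounds $d_W(\nu^-,|\mu_i|)$ in terms of $\ep_0$, for all
$W$. Choose $i$ with $[\mu^+]\notin U_i$. Being minimal, filling and uniquely
ergodic, $\mu_i$ binds $S$ with every member of the compact set
$\PML\setminus U_i$. By (T1), the line determined by $\mu_i$ and $\mu^+$
passes within bounded $d_T$-distance of $X$. By the triangle inequality for
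$d_W$ and (T3), it is uniformly thick. It therefore has an $A$-steady forward
subray $\h\colon[0,\infty)\to\Teich$ with $d_T(X,\h(0))\le A$, where
$A=A(K,\ep_0)$.

\head{A thick limit.}
Let $\g_n$ be $[\h(-n),\h(n)]$ in the case of a line, and $[X,\h(n)]$ in the
case of a ray. By Theorem~\ref{travel}, $\g_n$ is $\ep$-thick and within
$d_T$-Hausdorff distance $D$ of the corresponding part of $\h$. Here $\ep$
and $D\ge A$ depend only on $A$. Parametrize $\g_n$ so that
$d_T(\g_n(0),\h(0))\le D$, with $\g_n(0)=X$ in the case of a ray. The $\g_n$
are uniformly Lipschitz for $d_T$, so a subsequence converges to an
$\ep$-thick geodesic $\g_\infty$ defined on a closed interval. If
$d_T(\g_n(t),\h(s))\le D$ then $\big||t|-|s|\big|$ need not be small, but
$|t|\le|s|+2D$ because $d\le d_T$. So the bound passes to the limit, and
$\g_\infty$ is within $d_T$-Hausdorff distance $D$ of $\h$.

By (T1) and \eqref{distort}, the positive convex function $\ell_{\mu^+}$ has
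infimum $0$ on $\g_\infty$. It therefore tends to $0$ at an infinite end of
$\g_\infty$, which we take to be the forward end. In the case of a line,
$\ell_{\mu^-}$ also tends to $0$ at an infinite end. This is the other end,
by \eqref{int} and $i(\mu^-,\mu^+)>0$.

\head{The limit contains $\g$.}
Let $\Pi$ be the projection to $\g_\infty$, which we identify with its
parameter interval. By the definition of an ending measure,
$\mu^+=\lim k_n\beta_n$ for distinct Bers curves $\beta_n$ of points
$\g(t_n)$, and weights $k_n>0$. As the $\beta_n$ are distinct, their lengths
tend to infinity uniformly on compact subsets of $\Teich$. Hence $k_n\to0$,
and $\g(t_n)$ goes out the forward end of $\g$. We claim that
\begin{equation}\label{escape}
\Pi(\g(t_n))\to+\infty.
\end{equation}

Suppose instead that $\Pi(\g(t_n))\le a$ along a subsequence. Put
$T=T(\ep,\delta_\ep)$, and let $N$ be the closed $\delta_\ep$-neighborhood of
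$\g_\infty([a,a+T+1])$. It is compact, so $m=\min_N\ell_{\mu^+}$ is positive.
Fix $b>a+T+1$ with $\ell_{\mu^+}(\g_\infty(b))<m$. The projection of the
segment $[\g(t_n),\g_\infty(b)]$ contains $[a,b]$, so by Lemma~\ref{proj} the
segment meets $N$. Consider the function $k_n\ell_{\beta_n}$ on this segment.
At the first endpoint it is at most $k_nL_S$, which tends to $0$. At the
second endpoint it tends to a limit less than $m$. But its minimum over $N$
tends to $m$. For large $n$ this contradicts convexity, and \eqref{escape}
follows.

By \eqref{escape}, every forward subray of $\g$ contains segments with
arbitrarily long projections to $\g_\infty$. By Lemma~\ref{proj}, the subray
comes within $\delta$ of $\g_\infty$ for every $\delta>0$. So the nonnegative
convex function $d(\g(t),\g_\infty)$ has lower limit $0$ at the forward end.
For a line the same argument applies at the backward end, and for a ray the
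function vanishes at $X$. In both cases it vanishes identically. Thus
$\g\subset\g_\infty$ is $\ep$-thick, and Theorem~\ref{A} is proved. \qed

\begin{proof}[Proof of Theorem~\ref{C}]
By Theorem~\ref{B}, the construction above applies to $\g$ with constants
depending only on $\ep$. Since $\g$ is bi-infinite, it is all of $\g_\infty$,
which is within Hausdorff distance $D$ of $\h$.

Let $\h'$ be any Teichm\"uller line at finite Hausdorff distance from $\h$,
and let $\mu$ be either of its measured laminations. By (T1) and
\eqref{distort}, $\ell_\mu(\h(s_n))\to0$ for some sequence $s_n$ tending to
$+\infty$ or to $-\infty$. By \eqref{int}, $\mu$ has zero intersection with
$\mu^+$ or with $\mu^-$. These are minimal and filling, and uniquely ergodic
by (T2), so $\mu$ is a multiple of one of them. The two laminations of $\h'$
bind $S$, so they are multiples of $\mu^+$ and $\mu^-$ in some order. Hence
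$\h'$ and $\h$ have the same image.
\end{proof}

\end{document}
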